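\documentclass[oneside,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
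\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\tld}[1]{\widetilde{#1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\SL}{SL}

\title{Quantum Schubert calculus is not fully real}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for each of the split groups $F_4$, $E_6$, $E_7$ and $E_8$, some structure constant of the small quantum cohomology of a flag variety counts rational curves which cannot all be real, however the three real Schubert varieties are placed. In type $F_4$ we give an explicit problem with $9$ solutions, of which exactly $3$ are real for every general real configuration. In type $E_8$ there are $81$ solutions and exactly $9$ are real. The obstruction is a symplectic $\F_3$-vector space acting freely on the solutions, which we find by passing to principal bundles on an elliptic curve with an automorphism of order three.
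\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An enumerative problem is called \emph{fully real} if its conditions can be put in general real position in such a way that all of its solutions are real. Fulton asked how many solutions of such problems can be real \cite{Ful84}. For Schubert calculus on flag varieties, classical and quantum, the question was taken up by Sottile, and we refer to \cite{Sot03} for its history. This paper proves that quantum Schubert calculus is not always fully real.

\subsection{Results}

\subsubsection{Real solutions}

Let $G$ be a split, simple, simply connected group over $\Q$, and let $X=G/P$ be one of its flag varieties. Put $(a_1,a_2,a_3)=(0,1,\infty)$. A \emph{quantum Schubert problem} on $X$ consists of Schubert varieties $Y_1,Y_2,Y_3\subset X$ and a class $d\in H_2(X,\Z)$ with
\begin{equation}\label{eq:dim}
\sum_{i=1}^3\codim Y_i=\dim X+\int_d c_1(X).
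\end{equation}
For $g=(g_1,g_2,g_3)\in G(\C)^3$, its set of solutions is
\[
S(g)=\{f:\bP^1_\C\to X_\C \text{ of class } d \mid f(a_i)\in g_iY_i \text{ for } i=1,2,3\}.
\]
For general $g$ the solutions are transverse, and their number $N$ is the three-point Gromov--Witten invariant $\langle [Y_1],[Y_2],[Y_3]\rangle_d$. These numbers are the structure constants of the small quantum cohomology ring of $X$. The problem is fully real if it has $N$ transverse real solutions for some $g\in G(\R)^3$.

\begin{thm}[Theorems \ref{thm:real} and \ref{thm:E7}]\label{thm:intro:real}
Let $G$ be of type $F_4$, $E_6$, $E_7$ or $E_8$. There is a quantum Schubert problem on a flag variety of $G$, with $N>0$, which has at most $N/3$ transverse real solutions for every $g\in G(\R)^3$. Moreover:
\begin{enumerate}
\item in type $F_4$ one can take $N=9$, and exactly $3$ solutions are real for all general $g\in G(\R)^3$;
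\item in type $E_8$ one can take $N=81$, and exactly $9$ solutions are real for all general $g\in G(\R)^3$.
\end{enumerate}
\end{thm}

\noindent
The problem in type $F_4$ is written out in Theorem \ref{thm:F4}. It asks for the rational quartics on the $20$-dimensional variety $F_4/P_2$ which meet three Schubert varieties of codimensions $12$, $12$ and $16$.

\begin{rmk}
To our knowledge, no Schubert problem on a flag variety of a split group, classical or quantum, was previously known not to be fully real. In the positive direction, full reality holds for Grassmannians of lines \cite{Sot97}, for all Grassmannians \cite{Vak06,MTV09}, for maximal orthogonal Grassmannians \cite{Pur10}, and for simple Schubert conditions on rational curves in Grassmannians \cite{Sot00a}. The non-real solutions found in \cite{Sot00b,RSSS06} occur for particular flags, those osculating a rational normal curve, and do not exclude a better choice of flags.
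\end{rmk}

\begin{rmk}
We do not settle the case $d=0$, nor the case of the classical groups and $G_2$. Our construction always has $d>0$; see Remark \ref{rmk:degree}.
\end{rmk}

\subsubsection{Fields of definition}

A smooth real plane cubic has exactly three real flexes. One explanation is that the nine flexes form a torsor under the $3$-torsion of the Jacobian, which carries the Weil pairing. Theorem \ref{thm:intro:real} follows from a statement of the same shape. Write $\zeta=e^{2\pi\sqrt{-1}/3}$.

\begin{thm}[Theorem \ref{thm:galois}]\label{thm:intro:galois}
Consider the problem of Theorem \ref{thm:intro:real} in type $F_4$, $E_6$ or $E_8$. Let $k$ be any subfield of $\C$ and let $g\in G(k)^3$ be general. There is an $\F_3$-vector space $\Delta_g$, of dimension $2$, $2$ or $4$ respectively, with
\begin{itemize}
\item an action of $\Aut(\C/k)$;
\item an equivariant perfect alternating pairing $\Delta_g\times\Delta_g\to\bmu_3$; and
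\item an equivariant free action on $S(g)$, which is transitive in types $F_4$ and $E_8$.
\end{itemize}
Consequently, any subfield of $\C$ containing $k$ over which all the solutions are defined contains $\zeta$.
\end{thm}

\noindent
So the solutions are also never all rational over $\Q$, or over $\Q_p$ when $p\not\equiv1 \pmod 3$.

\subsection{Methods}

\subsubsection{Local methods: a hidden symmetry}

Our Schubert varieties are stable under a parabolic subgroup $Q$, so $S(g)$ depends only on three points of $G/Q$. We look for symmetries of this configuration in $G(\C(t))$ rather than in $G$. The subgroup $Q$ is attached to a non-special vertex of the fundamental alcove, and a point of $G/Q$ determines a parahoric subgroup of the loop group at $a_i$, some of whose elements have poles. Let $\Gamma_g\subset G(\C(t))$ consist of the elements which are regular away from the $a_i$ and lie in these three parahoric subgroups.

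The group $\Gamma_g$ acts on rational curves in $X$. It need not preserve their degree, but it preserves a combination of the degree and the three Schubert positions (Proposition \ref{prop:local}). For suitable positions this forces it to preserve $S(g)$. The group $\Delta_g$ is the quotient of $\Gamma_g$ by the center of $G$.

\subsubsection{Global methods: bundles on an elliptic curve}

Such parahoric data define an equivariant $G$-bundle on the cyclic triple cover $E\to\bP^1$ branched at the $a_i$, and $\Gamma_g$ is its automorphism group. This dictionary is well known \cite{BS15}, and it was used for Gromov--Witten invariants of flag varieties in \cite{TW03}. Since $E$ has genus one, the general equivariant bundle comes from a maximal torus, on which the deck group acts through an elliptic element of order three of the Weyl group. The fixed points of such an element carry an alternating pairing. They are familiar from Vinberg theory \cite{VE78,Ree11}, and in type $E_8$ their relation with the Weil pairing appears in \cite{RT21}.

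It remains to find a Schubert problem which is preserved by $\Gamma_g$ and has solutions. For this we use the theorem of Friedman and Morgan \cite{FM00} that a general $G$-bundle on $E$ has an essentially unique parabolic reduction of a certain minimal type. These reductions form a homogeneous space under a torus. Those fixed by the deck group form a nonempty finite set, and they descend to the rational curves that we count.

\subsection{Overview}

\S\ref{sec:background} collects what we need about spaces of rational curves, an element of order three in $G$, and bundles on elliptic curves. \S\ref{sec:bundles} attaches an equivariant bundle to a triple $g$, finds its automorphisms for general $g$, and compares its reductions with rational curves. \S\ref{sec:problem} constructs the Schubert problem (Theorem \ref{thm:problem}) and identifies it in type $F_4$. The main theorems are deduced in \S\ref{sec:applications}.

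\subsection{Notation}\label{subsec:notation}

Varieties are over $\C$ unless a field of definition is named. \emph{General} means lying in a suitable dense Zariski open set. For any subfield $k\subset\C$, the set $G(k)^3$ is Zariski dense in $G^3$.

Fix a split maximal torus and a Borel subgroup $T\subset B\subset G$. We write $Z$ for the center, $r$ for the rank, $\Phi\supset\Phi^+$ for the roots and the positive roots, and $W$ for the Weyl group. The simple roots $\alpha_j$, fundamental weights $\varpi_j$, fundamental coweights $\varpi_j^\vee$ and maximal parabolic subgroups $P_j\supset B$ are numbered as in Bourbaki. Long roots have squared length $2$.

Outside \S\ref{subsec:curves} and \S\ref{subsec:E7}, the group $G$ is of type $F_4$, $E_6$ or $E_8$. We then set $(P,\varpi)=(P_2,\varpi_2)$ in type $F_4$, and $(P,\varpi)=(P_4,\varpi_4)$ in types $E_6$ and $E_8$. Write $P=LU$ for the Levi decomposition with $T\subset L$, and $\fu=\bigoplus_{j\geq1}\fu_j$ for the grading of $\Lie U$ by the connected center of $L$.

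We embed $X=G/P$ in the projective space of the irreducible representation of highest weight $\varpi$, and measure degrees of curves with $\cO_X(1)$. The $T$-fixed points of $X$ are the extremal weight lines $x_\mu$, for $\mu\in W\varpi$. The weights of the tangent bundle $T_X$ at $x_\mu$ form the set
\[
\Psi_\mu=\{\alpha\in\Phi\mid\langle\mu,\alpha^\vee\rangle<0\}.
\]

\section{Background}\label{sec:background}

\subsection{Rational curves in flag varieties}\label{subsec:curves}

Here $X$ is any flag variety. When nonempty, the scheme $\Mor_d$ of morphisms $\bP^1\to X$ of class $d$ is smooth of dimension $\dim X+\int_dc_1(X)$ \cite{FP97}, and it is irreducible \cite{Tho98,KP01}.

\begin{lemma}\label{lemma:incidence}
Suppose that $\Mor_d\neq\emptyset$, and let $\Omega_1,\Omega_2,\Omega_3\subset X$ be irreducible and locally closed. Then
\[
I=\{(f,g)\in\Mor_d\times G^3\mid f(a_i)\in g_i\Omega_i\text{ for all }i\}
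\]
is irreducible of dimension $\dim G^3+\dim\Mor_d-\sum_i\codim\Omega_i$.
\end{lemma}
\begin{proof}
The map $G\to X$ is locally trivial with irreducible fiber $P$. Hence $I\to\Mor_d$ is locally trivial, and its fiber is isomorphic to the product of the preimages of the $\Omega_i$ in $G$.
\end{proof}

In particular, the fiber of $I$ over a general $g$ is empty if $\sum_i\codim\Omega_i>\dim\Mor_d$.

A solution $f$ of a quantum Schubert problem is \emph{transverse} if each $f(a_i)$ is a smooth point of $g_iY_i$ and the evaluation map $\Mor_d\to X^3$ is transverse to $\prod_ig_iY_i$ at $f$. By the lemma and generic smoothness, $S(g)$ is finite and consists of transverse solutions for general $g$. Its cardinality is the Gromov--Witten invariant \cite{FP97}.

\begin{lemma}\label{lemma:perturb}
If a quantum Schubert problem has at most $n$ real solutions for all general $g\in G(\R)^3$, then it has at most $n$ transverse real solutions for every $g\in G(\R)^3$.
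\end{lemma}
\begin{proof}
By the implicit function theorem, a finite set of transverse real solutions persists under small real perturbations of $g$. Every neighborhood of $g$ in $G(\R)^3$ contains general points.
\end{proof}

\subsection{An element of order three}\label{subsec:theta}

The root system $\Phi$ contains a closed subsystem of type $A_2^{r/2}$. So there is a homomorphism $\SL_3^{r/2}\to G$ with finite kernel which maps the diagonal torus onto $T$. The image of the tuple of cyclic permutation matrices has order three, normalizes $T$, and fixes no nonzero vector of $\Lie T$. As $G$ is simply connected, this element is conjugate to $\exp(2\pi\sqrt{-1}\,x)$ for a point $x$ of the closed fundamental alcove, and $\lambda=3x$ is a cocharacter of $T$. Thus $\lambda$ is dominant and
\begin{equation}\label{eq:alcove}
-3\leq\langle\alpha,\lambda\rangle\leq3\qquad\text{for all }\alpha\in\Phi.
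\end{equation}

Put $\theta=\lambda(\zeta)$ and let $H$ be its centralizer, which is connected \cite{Ste68}. The group $H$ is split over $\Q$, with maximal torus $T$ and roots
\[
\Phi_H=\{\alpha\in\Phi\mid\langle\alpha,\lambda\rangle\in3\Z\}.
\]

\begin{defn}
A maximal torus $T'\subset G$ is \emph{$\theta$-elliptic} if $\theta$ normalizes it and fixes no nonzero vector of $\ft'=\Lie T'$.
\end{defn}

Such tori exist by construction. If $w$ is the automorphism of $T'$ induced by $\theta$, then $1+w+w^2=0$ and $\det(1-w)=3^{r/2}$. So $T'^{\theta}=T'\cap H$ is an elementary abelian group of order $3^{r/2}$, and it contains $Z$.

\begin{lemma}\label{lemma:H}
Let $T'$ be $\theta$-elliptic.
\begin{enumerate}
\item The group $T'^\theta$ fixes no nonzero vector of $\fh=\Lie H$.
\item In types $F_4$, $E_6$, $E_8$ respectively, $\lambda$ is $\varpi_2^\vee$, $\varpi_4^\vee$, $\varpi_2^\vee$, and $H$ is semisimple with simply connected cover $\tld H=\SL_3^2$, $\SL_3^3$, $\SL_9$.
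\item The center of $H$ is generated by $Z$ and $\theta$. The kernel of $\tld H\to H$ is isomorphic to $\bmu_3$ over $\Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The characters of $T'$ which are trivial on $T'^\theta$ form the lattice $(1-w)X^*(T')$. The operator $1-w$ multiplies squared lengths by $3$, and every nonzero weight has squared length at least $1$. So no root is trivial on $T'^\theta$. The fixed space of $T'^\theta$ in $\fg$ is therefore $\ft'$, and $\ft'\cap\fh=0$. This proves (1).

By (1), $H$ is semisimple, so $\lambda/3$ is a vertex of the alcove. It is nonzero, hence equal to $\varpi_j^\vee/m_j$, where $m_j$ is the coefficient of $\alpha_j$ in the highest root. Since $\lambda$ is a coweight and $\theta$ is not central, $m_j=3$. This determines $j$ in types $F_4$ and $E_6$. In type $E_8$ it leaves $j=2$ and $j=7$, for which $\dim H$ is $80$ and $86$. But $\theta$ permutes the root spaces of $T'$ freely, so $\dim H=\#\Phi/3=80$. The type of $H$ is read from the extended Dynkin diagram, which gives (2).

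The root lattice of $H$ has index $m_j=3$ in that of $G$. So $Z(H)/Z$ has order three and is generated by $\theta$. The orders of $Z(\tld H)$ are $9$, $27$, $9$, and those of $Z(H)$ are $3$, $9$, $3$. The kernel of $\tld H\to H$ is thus a subgroup of order three in a split torus.
\end{proof}

For commuting elements $\gamma,\gamma'\in H$, let $e(\gamma,\gamma')\in\bmu_3$ be the commutator of their lifts to $\tld H$.

\begin{prop}\label{prop:pairing}
If $T'$ is $\theta$-elliptic, then $e$ induces a perfect alternating pairing on $T'^\theta/Z$. This $\F_3$-vector space has dimension $2$, $2$, $4$ in types $F_4$, $E_6$, $E_8$ respectively.
\end{prop}
\begin{proof}
The pairing is bimultiplicative and alternating on $T'^\theta$, and $Z$ lies in its radical. Let $\gamma$ be in the radical, with lift $\tld\gamma$. As $\tld H$ is a product of special linear groups, the centralizer of $\tld\gamma$ is a Levi subgroup of $\tld H$. It contains the preimage of $T'^\theta$, so its center is finite by Lemma \ref{lemma:H}(1). Hence it is all of $\tld H$, and $\gamma\in Z(H)=\langle\theta\rangle Z$. Since $\gamma$ centralizes $T'$ and $\theta$ does not, $\gamma\in Z$.
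\end{proof}

\subsection{Principal bundles on an elliptic curve}\label{subsec:FM}

Let $(E,o)$ be an elliptic curve and $T'$ a maximal torus of $G$. The $T'$-bundles of degree zero are parametrized by the abelian variety $A=\Pic^0(E)\otimes X_*(T')$. The moduli space $M_G$ of $S$-equivalence classes of semistable $G$-bundles is the quotient of $A$ by the Weyl group \cite{Las98}.

The simple root defining $P$ is the one called \emph{special} in \cite{FM00}. We use the following results of that paper; see also \cite{HS01}.

\begin{thm}[Friedman--Morgan \cite{FM00}]\label{thm:FM}
\
\begin{enumerate}
\item Up to isomorphism there is a unique semistable $L$-bundle $\eta$ on $E$ whose line bundle associated with $\varpi$ is $\cO_E(-o)$. Its automorphism group is $Z(L)$. The vector bundles $\eta(\fu_j)$ are semistable of negative degree.
\item The isomorphism classes of pairs consisting of a $P$-bundle $\cP$ and an isomorphism $\cP/U\cong\eta$ form an affine space $\A^{r+1}$, whose origin is $\eta\times^LP$. In suitable coordinates $Z(L)/Z\cong\Gm$ acts linearly. The weights are $1$ and the coefficients of the simple coroots in the coroot of the highest root.
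\item The $G$-bundle induced from a point of $\A^{r+1}$ is semistable exactly when the point is nonzero. The resulting map $(\A^{r+1}\setminus0)/\Gm\to M_G$ is an isomorphism.
\end{enumerate}
\end{thm}

In our three cases the weights are
\[
(1,1,2,2,3),\qquad(1,1,1,2,2,2,3),\qquad(1,2,2,3,3,4,4,5,6).
\]
Let $M_G^{(3)}\subset M_G$ be the image of the nonzero points fixed by $\bmu_3\subset\Gm$. It is closed of dimension $0$, $0$, $2$ respectively, so that
\begin{equation}\label{eq:small}
\dim M_G^{(3)}<r/2.
\end{equation}

\begin{defn}
A point $\tau\in A$ is \emph{good} if the line bundle $\alpha(\tau)$ is nontrivial for each root $\alpha$ of $T'$, the stabilizer of $\tau$ in the Weyl group is trivial, and the image of $\tau$ in $M_G$ lies outside $M_G^{(3)}$.
\end{defn}

A reduction $\cP$ of a $G$-bundle to $P$ will be called \emph{minimal} if $\cP/U\cong\eta$.

\begin{cor}\label{cor:FM}
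Let $\tau\in A$ be good and let $\cE=\tau\times^{T'}G$. Then $\Aut(\cE)=T'$. The minimal reductions of $\cE$ form a single nonempty $T'$-orbit. Their common stabilizer $K$ is finite and contains $Z$, and $K/Z$ has order prime to $3$.
\end{cor}
\begin{proof}
A nontrivial line bundle of degree zero on $E$ has no cohomology, so
\begin{equation}\label{eq:etale}
H^i(E,\ad\cE)=H^i(E,\cO_E)\otimes\ft'\qquad(i=0,1).
\end{equation}
Hence $T'$ is the identity component of $\Aut(\cE)$. Every automorphism normalizes it, and so carries the reduction $\tau$ to a Weyl group translate of $\tau$. As $\tau$ has trivial stabilizer, the automorphism lies in $T'$.

A semistable bundle $\cE'$ which is $S$-equivalent to the polystable bundle $\cE$ degenerates isotrivially to it. By \eqref{eq:etale}, all bundles near $\cE$ are induced from $T'$-bundles of degree zero. So $\cE'$ is polystable, and $\cE'\cong\cE$. Theorem \ref{thm:FM}(3) now shows that $\cE$ has a minimal reduction $\cP$, and that any two are isomorphic as $P$-bundles. Thus they form one orbit under $\Aut(\cE)$, with stabilizer $K=\Aut(\cP)$.

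Since $H^0(E,\eta(\fu_j))=0$ for all $j$, the map $K\to\Aut(\eta)=Z(L)$ is injective. Its image fixes a nonzero point of $\A^{r+1}$, and this point is not fixed by $\bmu_3$ because $\tau$ is good. The claims on $K$ follow.
\end{proof}

\section{Triples of flags and equivariant bundles}\label{sec:bundles}

Let $E$ be the smooth projective model of $y^3=t(t-1)$, and let $\pi:E\to\bP^1$ be given by $t$. The curve $E$ has genus one. The deck group $C$ is generated by $\rho:(t,y)\mapsto(t,\zeta y)$. Its fixed points are the points $o_i$ above the $a_i$, which are rational, and we take $o=o_1$ as origin. The functions
\[
z_1=z_2=y,\qquad z_3=y/t
\]
are uniformizers at the $o_i$, and $z_i\circ\rho=\zeta z_i$. Let $t_i$ be a uniformizer at $a_i$; it vanishes to order three at $o_i$. Put $E^\circ=E\setminus\{o_1,o_2,o_3\}$.

\subsection{The bundle attached to a triple}

An \emph{equivariant bundle} is a $G$-bundle on $E$ together with a lift $\tld\rho$ of $\rho$ such that $\tld\rho^{\,3}=1$. It has \emph{type $\theta$} if $\tld\rho$ acts on the fiber over each $o_i$ by a conjugate of $\theta$. The type is locally constant in families. So these bundles form an open and closed substack $\cM$ of the stack of $G$-bundles on $[E/C]$. The stack $\cM$ is smooth. At a point $\cE$, its infinitesimal automorphisms and deformations are given by $H^0(E,\ad\cE)^C$ and $H^1(E,\ad\cE)^C$.

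For $g\in G^3$, let $\cE_g$ be the extension of the trivial bundle $E^\circ\times G$ for which
\[
s_i=g_i\,\lambda(z_i)^{-1}
\]
is a trivializing section near $o_i$. The lift $\tld\rho(x,h)=(\rho x,h)$ satisfies
\begin{equation}\label{eq:frame}
\tld\rho(s_i(x))=s_i(\rho x)\,\theta .
\end{equation}
So it extends to $\cE_g$, and $g\mapsto\cE_g$ is a morphism $G^3\to\cM$. The group of equivariant automorphisms of $\cE_g$ is
\begin{equation}\label{eq:Gamma}
\Gamma_g=\Big\{\gamma\in G\big(\C[t,\tfrac1{t(t-1)}]\big)\ \Big|\ s_i^{-1}\gamma s_i\text{ is regular at }o_i\text{ for }i=1,2,3\Big\}.
\end{equation}
Its action on the fiber over $o_i$ is the homomorphism
\[
\ev_i:\Gamma_g\to H,\qquad\gamma\mapsto(s_i^{-1}\gamma s_i)(o_i).
\]

The first half of the next lemma is a case of \cite{Hei10,BS15}. We include the short argument.

\begin{lemma}\label{lemma:M}
The stack $\cM$ is irreducible, and the morphism $G^3\to\cM$ is smooth.
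\end{lemma}
\begin{proof}
Since $\cM$ is smooth, it is irreducible if it is connected. Let $\cF\in\cM(\C)$. Over $E^\circ$ it descends to a $G$-bundle on a smooth affine curve, and this bundle is trivial because $G$ is semisimple \cite{Har67}. On the formal disc at $o_i$ there is a trivializing section $s$ satisfying \eqref{eq:frame}. Indeed, there is one over the closed point, and it lifts order by order because $H^1(C,-)$ vanishes on complex vector spaces. Then $s\lambda(z_i)$ is $C$-invariant, so $s=h_i\lambda(z_i)^{-1}$ with $h_i\in G(\C(\!(t_i)\!))$.

As $G$ is split and simply connected, $h_i$ is a product of root elements $u_\alpha(\phi)$ with $\phi\in\C(\!(t_i)\!)$. Replace each $\phi$ by $v\phi$, where $v\in\A^1$, and glue \cite{BL95}. This gives a family in $\cM$ over $\A^1$ which joins $\cF$ to $\cE_{(1,1,1)}$.

For smoothness it suffices to show that the map is surjective on tangent spaces. We have
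\[
H^1(E,\ad\cE_g)^C=\Big(\bigoplus_i\fg(\!(t_i)\!)\Big)\Big/\Big(\fg\otimes\C[t,\tfrac1{t(t-1)}]+\bigoplus_i\Lambda_i\Big),
\]
where $\Lambda_i$ is the set of $\xi$ such that $\Ad(s_i^{-1})\xi$ is regular at $o_i$. The image of the tangent space of $G^3$ consists of the classes of constant triples $(\xi_i)\in\fg^3$. By partial fractions, every class has a representative in $\bigoplus_i\fg[\![t_i]\!]$. By \eqref{eq:alcove}, $\Lambda_i$ contains $t_i\fg[\![t_i]\!]$. So every class has a constant representative.
\end{proof}

\subsection{The general equivariant bundle}

Fix a $\theta$-elliptic torus $T'$, and let $w$ and $A$ be as in \S\ref{subsec:theta} and \S\ref{subsec:FM}.

\begin{prop}\label{prop:general}
For general $g\in G^3$, the $G$-bundle underlying $\cE_g$ is induced from a good point of $A$, in such a way that conjugation by $\tld\rho$ acts on its automorphism group $T'$ by $w$. In particular $\Gamma_g\cong T'^\theta$. Moreover, $\ev_1$ maps $\Gamma_g$ isomorphically onto $T_g^\theta$ for some $\theta$-elliptic torus $T_g$.
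\end{prop}
\begin{proof}
Consider $T'$-bundles $\tau$ on $E$ with a lift $\tld\rho$ of $\rho$ such that $\tld\rho^{\,3}=1$ and
\[
\tld\rho(ph)=\tld\rho(p)\,w(h)\qquad(p\in\tau,\ h\in T').
\]
These are the torsors under a torus over $[E/C]$, and they form a smooth stack. Let $\cN$ be the connected component of the trivial torsor. The rule $\tld\rho[p,x]=[\tld\rho(p),\theta x]$ makes $\tau\times^{T'}G$ an equivariant bundle. It has type $\theta$ for the trivial torsor, so we obtain a morphism $\cN\to\cM$.

The group $C$ acts on $A$ through its actions on $E$ and on $T'$. Let $A_0$ be the identity component of the fixed locus. Forgetting $\tld\rho$ gives a map $\cN\to A_0$. It is dominant, since it identifies both tangent spaces with $(H^1(E,\cO_E)\otimes\ft')^C$. The group $C$ acts on the line $H^1(E,\cO_E)$ by a nontrivial character. Hence $\Lie A_0$ is identified with one of the two eigenspaces of $w$ in $\ft'$, and $\dim A_0=r/2$.

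The two eigenspaces span $\ft'$, and they are complex conjugate with respect to $X_*(T')\otimes\R$. So no root vanishes on one of them, and no nontrivial element of the Weyl group fixes one of them pointwise. Together with \eqref{eq:small}, this shows that the good points form a dense open subset of $A_0$.

Let $\cN'\subset\cN$ be the preimage of this subset. Taking $C$-invariants in \eqref{eq:etale} shows that $\cN'\to\cM$ is \'etale. Its image is nonempty and open, so by Lemma \ref{lemma:M} it contains $\cE_g$ for general $g$.

Conjugation by $\tld\rho$ takes the automorphism $p\mapsto ph$ of $\tau$ to $p\mapsto p\,w(h)$. This proves the first assertion. Finally, the action on the fiber over $o_1$, trivialized by $s_1$, maps the automorphism group $T'$ isomorphically onto a maximal torus $T_g$ of $G$. By \eqref{eq:frame}, it takes conjugation by $\tld\rho$ to conjugation by $\theta$.
\end{proof}

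\subsection{Rational curves as reductions}

A reduction of $\cE_g$ to $P$ is a section of $\cE_g\times^GX\to E$. Over $E^\circ$ this is a map $E^\circ\to X$, and every such map extends uniquely to a section. Hence the $C$-invariant reductions correspond bijectively to the morphisms $f:\bP^1\to X$. We write $\tld f$ for the reduction corresponding to $f$. In the trivialization $s_i$ it is the map
\[
\tld f=\lambda(z_i)\,g_i^{-1}\,(f\circ\pi),
\]
and we use this trivialization to view $\tld f(o_i)$ as a point of $X$. The group $\Gamma_g$ acts by $(\gamma f)(t)=\gamma(t)f(t)$.

A $G$-equivariant vector bundle $\cV$ on $X$ gives a $C$-equivariant vector bundle $\tld f^*\cV$ on $E$, equal to $\pi^*f^*\cV$ over $E^\circ$. Set
\[
\chi^C(\tld f^*\cV)=\dim H^0(E,\tld f^*\cV)^C-\dim H^1(E,\tld f^*\cV)^C.
\]

Let $Q\supset B$ be the parabolic subgroup whose roots are those with $\langle\alpha,\lambda\rangle\geq0$, and let $W_\lambda\subset W$ be the stabilizer of $\lambda$. The orbits of $Q$ on $X$ are the sets $\Omega_\mu=Qx_\mu$, and $\Omega_\mu$ depends only on $W_\lambda\mu$. The closure $Y_\mu$ of $\Omega_\mu$ is a Schubert variety, and
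\begin{equation}\label{eq:codim}
\codim Y_\mu=\#\{\alpha\in\Psi_\mu\mid\langle\alpha,\lambda\rangle<0\}.
\end{equation}
We say that $f$ has \emph{position} $(\mu_1,\mu_2,\mu_3)$ if $f(a_i)\in g_i\Omega_{\mu_i}$ for all $i$.

\begin{prop}\label{prop:local}
Let $f$ have degree $d$ and position $(\mu_1,\mu_2,\mu_3)$. Then:
\begin{enumerate}
\item $\tld f(o_i)\in Hx_{\mu_i}$;
\item $\deg\tld f^*\cO_X(1)=3d-\sum_i\langle\mu_i,\lambda\rangle$; and
\item for any $G$-equivariant vector bundle $\cV$ on $X$,
\[
\chi^C(\tld f^*\cV)=\rk\cV+\deg f^*\cV+\sum_i\sum_\nu\Big\lfloor\frac{\langle\nu,\lambda\rangle}3\Big\rfloor,
\]
where $\nu$ runs over the weights of $\cV$ at $x_{\mu_i}$, with multiplicity.
\end{enumerate}
Moreover, when $(f,g)$ varies with fixed degree and position, the reductions $\tld f$ form an algebraic family.
\end{prop}
\begin{proof}
Fix $i$ and drop it from $\mu_i$, $z_i$ and $t_i$. Near $a_i$ write $g_i^{-1}f=h\,x_\mu$, with $h\in G(\C[\![t]\!])$ and $h(0)\in Q$. We claim that
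\[
h'=\lambda(z)\,h\,\lambda(z)^{-1}\in G(\C[\![z]\!]).
\]
The conjugate of $h(0)$ is regular by the definition of $Q$. The element $h(0)^{-1}h$ is a product of an element of $T(\C[\![t]\!])$ and of root elements $u_\alpha(\phi)$ with $\phi\in t\C[\![t]\!]$. Conjugation replaces $\phi$ by $z^{\langle\alpha,\lambda\rangle}\phi$, which is regular by \eqref{eq:alcove}. This proves the claim.

We have $\tld f=h'x_\mu$ and $h'(\zeta z)=\theta h'(z)\theta^{-1}$. So $h'(0)\in H$, which gives (1). In a family with fixed position, $h$ can be chosen \'etale locally on the base, because $Q\to\Omega_\mu$ and $G\to X$ are smooth. The same computation then gives the last assertion.

Let $(v_\nu)$ be a basis of weight vectors of the fiber of $\cV$ at $x_\mu$. The sections $g_ihv_\nu$ form a local basis of $f^*\cV$, and the sections $s_ih'v_\nu$ form a local basis of $\tld f^*\cV$. They are related by
\[
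g_ihv_\nu=z^{\langle\nu,\lambda\rangle}\,s_ih'v_\nu .
\]
The bundle $\cO_X(-1)$ has weight $\mu$ at $x_\mu$. Therefore
\[
\pi^*f^*\cO_X(-1)=\tld f^*\cO_X(-1)\Big(-\sum_i\langle\mu_i,\lambda\rangle o_i\Big),
\]
which gives (2). In general, $t^ng_ihv_\nu$ is a regular section of $\tld f^*\cV$ exactly when $n\geq-\lfloor\langle\nu,\lambda\rangle/3\rfloor$. So the vector bundle $(\pi_*\tld f^*\cV)^C$ on $\bP^1$ has degree $\deg f^*\cV+\sum_{i,\nu}\lfloor\langle\nu,\lambda\rangle/3\rfloor$. Part (3) is the Riemann--Roch formula for this bundle.
\end{proof}

For $\mu\in W\varpi$, put
\[
\delta(\mu)=\#\{\alpha\in\Psi_\mu\mid\langle\alpha,\lambda\rangle=3\}.
\]
This depends only on $W_\lambda\mu$. By \eqref{eq:alcove} and \eqref{eq:codim}, part (3) for the tangent bundle reads
\begin{equation}\label{eq:chi}
\chi^C(\tld f^*T_X)=\Big(\dim\Mor_d-\sum_i\codim Y_{\mu_i}\Big)+\sum_i\delta(\mu_i).
\end{equation}

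Call $\mu$ \emph{$H$-dominant} if it is dominant for $\Phi_H\cap\Phi^+$.

\begin{lemma}\label{lemma:dominant}
If $\delta(\mu)=0$, then $W_\lambda\mu$ contains an $H$-dominant weight. If $\mu$ and $\mu'$ are $H$-dominant and $Hx_\mu=Hx_{\mu'}$, then $\mu=\mu'$.
\end{lemma}
\begin{proof}
The set $\Phi_H\cap\Phi^+$ consists of the positive roots orthogonal to $\lambda$ and the roots with $\langle\alpha,\lambda\rangle=3$. Using $W_\lambda$, we may make $\mu$ dominant for the former. The condition $\delta(\mu)=0$ says that it is dominant for the latter. For the second claim, the $T$-fixed points of $Hx_\mu$ form one orbit under the Weyl group of $H$, and such an orbit contains only one $H$-dominant weight.
\end{proof}

\section{A Schubert problem with symmetry}\label{sec:problem}

\subsection{Minimal curves}

\begin{defn}
For $g\in G^3$, let $R(g)$ be the set of morphisms $f:\bP^1\to X$ such that $\tld f$ is a minimal reduction of $\cE_g$.
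\end{defn}

The set $R(g)$ is stable under $\Gamma_g$. The center $Z$ acts trivially on it, and we put $\Delta_g=\Gamma_g/Z$.

\begin{prop}\label{prop:count}
For general $g$, the set $R(g)$ has $3^{r/2}$ elements and $\Delta_g$ acts freely on it.
\end{prop}
\begin{proof}
By Proposition \ref{prop:general} and Corollary \ref{cor:FM}, the set of all minimal reductions of $\cE_g$, invariant or not, is a torsor under the torus $T'/K$. As $\rho$ fixes $o$, we have $\rho^*\eta\cong\eta$. So $\tld\rho$ acts on this torsor, and
\[
\tld\rho(h\cP)=w(h)\,\tld\rho(\cP)\qquad(h\in T').
\]
In particular $K$ is stable under $w$.

Choose a minimal reduction $\cP_0$, and write $\tld\rho(\cP_0)=b\cP_0$ with $b\in T'/K$. Then $h\cP_0$ is invariant if and only if $h\,w(h)^{-1}=b$ in $T'/K$. The endomorphism $1-w$ of $T'/K$ is an isogeny of degree $\det(1-w)=3^{r/2}$, so this equation has $3^{r/2}$ solutions. The stabilizer of each of them in $\Gamma_g=T'^\theta$ is $T'^\theta\cap K$. This equals $Z$, because $T'^\theta$ is a $3$-group and $K/Z$ has order prime to $3$.
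\end{proof}

\begin{prop}\label{prop:position}
Let $g$ be general and let $f\in R(g)$ have degree $d$. Then the position of $f$ can be represented by $H$-dominant weights $(\mu_1,\mu_2,\mu_3)$, and
\begin{equation}\label{eq:degree}
3d=1+\sum_i\langle\mu_i,\lambda\rangle,\qquad\sum_i\codim Y_{\mu_i}=\dim\Mor_d .
\end{equation}
All the curves in the orbit $\Gamma_gf$ have the same position and the same degree.
\end{prop}
\begin{proof}
By minimality, $\tld f^*\cO_X(-1)\cong\cO_E(-o)$. So the first equation follows from Proposition \ref{prop:local}(2). In particular there are only finitely many possibilities for the position and the degree. By Lemma \ref{lemma:incidence}, we may therefore assume that $g$ is general enough for the bracket in \eqref{eq:chi} to be nonnegative.

The bundle $\tld f^*T_X$ has a filtration whose graded pieces are the duals of the $\eta(\fu_j)$. These are semistable of positive degree, so $H^1(E,\tld f^*T_X)=0$. The scheme of reductions of $\cE_g$ is thus smooth at $\tld f$, and its $C$-fixed locus is smooth there of dimension $\chi^C(\tld f^*T_X)$.

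Every invariant reduction near $\tld f$ is minimal. Indeed, semistability of the associated $L$-bundle is an open condition. Also, the only $\rho$-invariant line bundles of degree $-1$ are the three bundles $\cO_E(-o_j)$, so the line bundle associated with $\varpi$ is locally constant on the fixed locus. Since $R(g)$ is finite, we get $\chi^C(\tld f^*T_X)=0$.

Both terms on the right of \eqref{eq:chi} must now vanish. This gives the second equation and $\delta(\mu_i)=0$. By Lemma \ref{lemma:dominant}, the $\mu_i$ can be taken $H$-dominant.

Finally, let $\gamma\in\Gamma_g$. The curve $\gamma f$ lies in $R(g)$, so it also has an $H$-dominant position $(\mu_i')$. The value of its reduction at $o_i$ is $\ev_i(\gamma)\tld f(o_i)$, with $\ev_i(\gamma)\in H$. Proposition \ref{prop:local}(1) gives $Hx_{\mu_i'}=Hx_{\mu_i}$, and so $\mu_i'=\mu_i$ by Lemma \ref{lemma:dominant}. The degrees agree by \eqref{eq:degree}.
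\end{proof}

\subsection{The Schubert problem}

\begin{thm}\label{thm:problem}
There are $H$-dominant weights $\mu_1,\mu_2,\mu_3\in W\varpi$, an integer $d$, and a dense open subset $\cU\subset G^3$ such that $(Y_{\mu_1},Y_{\mu_2},Y_{\mu_3};d)$ is a quantum Schubert problem and, for all $g\in\cU$:
\begin{enumerate}
\item the conclusions of Propositions \ref{prop:general}, \ref{prop:count} and \ref{prop:position} hold;
\item $S(g)$ is a nonempty $\Delta_g$-stable subset of $R(g)$, and its cardinality is the Gromov--Witten invariant $N$.
\end{enumerate}
In types $F_4$ and $E_8$ we have $S(g)=R(g)$, and this set is a torsor under $\Delta_g$. Thus $N=9$ and $N=81$ respectively.
\end{thm}
\begin{proof}
For general $g$ the set $R(g)$ is nonempty, and there are finitely many possible positions and degrees for its elements. So one of them, say $(\mu_1,\mu_2,\mu_3;d)$, occurs for a Zariski dense set of $g$. It defines a quantum Schubert problem by \eqref{eq:degree}.

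Let $I$ be the variety of Lemma \ref{lemma:incidence} for the orbits $\Omega_{\mu_i}$. It is irreducible of dimension $\dim G^3$, and it dominates $G^3$. By Proposition \ref{prop:local}, the reductions $\tld f$ form a family over $I$. As in the previous proof, the locus $I^\circ\subset I$ where $\tld f$ is minimal is open. It is nonempty, so $I\setminus I^\circ$ has dimension less than $\dim G^3$ and does not dominate $G^3$.

By Lemma \ref{lemma:incidence}, applied to the $Q$-orbits in the $Y_{\mu_i}$, every element of $S(g)$ has position exactly $(\mu_1,\mu_2,\mu_3)$ when $g$ is general. So $S(g)$ is the fiber of $I$ over $g$. It is therefore nonempty and contained in $R(g)$. It is stable under $\Delta_g$ by Proposition \ref{prop:position}.

In types $F_4$ and $E_8$ the center is trivial, so $\Delta_g$ has order $3^{r/2}$. By Proposition \ref{prop:count} it acts simply transitively on $R(g)$.
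\end{proof}

\begin{rmk}\label{rmk:degree}
The group $H$ is semisimple, and both $\mu_i$ and $\lambda$ are dominant for it. Hence $\langle\mu_i,\lambda\rangle\geq0$, and \eqref{eq:degree} forces $d>0$.
\end{rmk}

\subsection{The problem in type $F_4$}

Use the standard coordinates on $\R^4$. The roots are $\pm e_i\pm e_j$, $\pm e_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$, and the simple roots are
\[
\alpha_1=e_2-e_3,\quad\alpha_2=e_3-e_4,\quad\alpha_3=e_4,\quad\alpha_4=\tfrac12(1,-1,-1,-1).
\]
The inner product identifies both $\varpi$ and $\lambda$ with $(2,1,1,0)$, and $Q=P=P_2$. The orbit $W\varpi$ consists of the $96$ signed permutations of $(2,1,1,0)$.

\begin{thm}\label{thm:F4}
Let $\mu=(2,0,-1,1)$ and $\mu'=(2,1,0,1)$. Up to the order of the three conditions, the problem of Theorem \ref{thm:problem} in type $F_4$ is $(Y_\mu,Y_\mu,Y_{\mu'};4)$. The codimensions are $12$, $12$ and $16$, and
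\[
\langle[Y_\mu],[Y_\mu],[Y_{\mu'}]\rangle_4=9 .
\]
\end{thm}
\begin{proof}
Let $g\in\cU$ and $f\in S(g)$. Let $\cV$ be the bundle on $X$ attached to the $P$-module $[\fl,\fl]=\mathfrak{sl}_2\oplus\mathfrak{sl}_3$, where $\fl=\Lie L$ and $U$ acts trivially. It has rank $11$ and trivial determinant. Since $\Aut(\eta)=Z(L)$, the bundle $\tld f^*\cV=\eta([\fl,\fl])$ has no nonzero sections. It has degree zero, so it has no cohomology, and $\chi^C(\tld f^*\cV)=0$.

The nonzero weights of $\cV$ at $x_{\mu_i}$ are the four pairs $\pm\alpha$ of roots orthogonal to $\mu_i$. In Proposition \ref{prop:local}(3), such a pair contributes $0$ if $\alpha\in\Phi_H$, and $-1$ otherwise. Let $n(\mu_i)$ be the number of positive roots of $H$ orthogonal to $\mu_i$. We obtain
\[
0=11-12+\sum_in(\mu_i).
\]
So two of the $\mu_i$ have $n=0$ and the third has $n=1$.

By Table \ref{table:F4}, the first two are equal to $\mu$, and the third is $(2,1,-1,0)$ or $\mu'$. By \eqref{eq:degree}, $3d$ is $1+3+3+4$ in the first case and $1+3+3+5$ in the second. So the third weight is $\mu'$, and $d=4$. The codimensions are computed in \S\ref{sec:appendix}.
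\end{proof}

The order of the conditions does not matter, because every permutation of $\{0,1,\infty\}$ is induced by an automorphism of $\bP^1$ defined over $\Q$. As a check, $F_4/P_2$ has dimension $20$ and index $5$, and $12+12+16=20+5\cdot4$, as \eqref{eq:dim} requires.

\section{Applications to rationality}\label{sec:applications}

In \S\ref{subsec:galois} and \S\ref{subsec:real} we work with the problem and the open set $\cU$ of Theorem \ref{thm:problem}.

\subsection{Fields of definition}\label{subsec:galois}

\begin{thm}\label{thm:galois}
Let $k\subset\C$ be a subfield and let $g\in\cU\cap G(k)^3$. Then $\Aut(\C/k)$ acts on $\Delta_g$, and the free action of $\Delta_g$ on $S(g)$ is equivariant. The formula
\[
(\gamma,\gamma')\longmapsto e(\ev_1\gamma,\ev_1\gamma')
\]
defines an equivariant perfect alternating pairing $\Delta_g\times\Delta_g\to\bmu_3$. If every element of $S(g)$ is defined over a field $k'$ with $k\subset k'\subset\C$, then $\zeta\in k'$.
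\end{thm}
\begin{proof}
The curve $E$, the points $o_i$, the functions $z_i$ and the cocharacter $\lambda$ are defined over $\Q$. So the sections $s_i$ are defined over $k$. By \eqref{eq:Gamma}, $\Gamma_g$ is stable under the action of $\Aut(\C/k)$ on $G(\C(t))$, and $\ev_1$ is equivariant. The action $(\gamma,f)\mapsto\gamma f$ is equivariant as well.

The covering $\tld H\to H$ is defined over $\Q$ and has kernel $\bmu_3$ (Lemma \ref{lemma:H}). Hence the pairing is equivariant. It is perfect and alternating by Propositions \ref{prop:general} and \ref{prop:pairing}.

For the last claim, let $\sigma\in\Aut(\C/k')$ and choose $f\in S(g)$. For all $\gamma\in\Delta_g$ we have $\sigma(\gamma)f=\sigma(\gamma f)=\gamma f$. By freeness, $\sigma$ acts trivially on $\Delta_g$. As $\Delta_g\neq0$, the pairing takes the value $\zeta$, so $\sigma(\zeta)=\zeta$. This holds for every $\sigma$, and therefore $\zeta\in k'$.
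\end{proof}

\subsection{Real solutions}\label{subsec:real}

\begin{thm}\label{thm:real}
Let $g\in\cU\cap G(\R)^3$. In type $F_4$, exactly $3$ of the $9$ solutions are real. In type $E_8$, exactly $9$ of the $81$ solutions are real. In type $E_6$, at most $N/3$ solutions are real. For arbitrary $g\in G(\R)^3$, these numbers bound the number of transverse real solutions.
\end{thm}
\begin{proof}
Complex conjugation acts on $\Delta_g$ by an involution, and it inverts $\bmu_3$. By Theorem \ref{thm:galois}, both of its eigenspaces in $\Delta_g$ are isotropic. So each has half the dimension of $\Delta_g$, and the fixed subgroup $\Delta_g^+$ has order $3$, $3$, $9$ in types $F_4$, $E_6$, $E_8$.

If a $\Delta_g$-orbit in $S(g)$ contains a real solution $f$, then its real solutions form the set $\Delta_g^+f$. This gives the upper bounds. In types $F_4$ and $E_8$ there is only one orbit, and it contains a real solution because its cardinality is odd. The last sentence follows from Lemma \ref{lemma:perturb}.
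\end{proof}

\subsection{Type $E_7$}\label{subsec:E7}

\begin{thm}\label{thm:E7}
Let $G'$ be split and simply connected of type $E_7$. There is a quantum Schubert problem on $X'=G'/(P_4\cap P_7)$, with $N>0$, which has at most $N/3$ transverse real solutions for every $g\in G'(\R)^3$.
\end{thm}
\begin{proof}
The derived group $G$ of the standard Levi subgroup $L_7$ of $P_7$ is simply connected of type $E_6$. The fiber of $X'\to G'/P_7$ over the base point is the variety $X$ for $G$. Let $(Y_1,Y_2,Y_3;d)$ be the problem of Theorem \ref{thm:problem} on $X$, and view $d$ as a curve class in $X'$.

Let $U^-$ be the unipotent radical of the parabolic subgroup opposite to $P_7$. Then $U^-\times X\to X'$ is an open immersion. Put $Y_1'=Y_1\subset X'$, and for $i=2,3$ let $Y_i'$ be the closure of $U^-Y_i$. The variety $Y_1'$ is a Schubert variety. The other two are irreducible and stable under the Borel subgroup $(B\cap L_7)U^-$, so they are translates of Schubert varieties by elements of $G'(\Q)$. We have
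\[
\codim Y_1'=\codim_XY_1+\dim G'/P_7,\qquad\codim Y_i'=\codim_XY_i\quad(i=2,3),
\]
and $c_1(X')$ restricts to $c_1(X)$. So \eqref{eq:dim} holds for $(Y_1',Y_2',Y_3';d)$.

Let $g\in G'(\R)^3$ be general. After a simultaneous real translation we may assume that $g_1=1$. A curve of class $d$ is contracted in $G'/P_7$, so every solution lies in $X$. For $i=2,3$, write $g_i=p_iu_i$ with $p_i\in P_7(\R)$ and $u_i\in U^-(\R)$. Then $g_iY_i'\cap X=p_iY_i$.

The element $p_i$ acts on $X$ through a real point of the adjoint group $G/Z$. This point lifts to some $h_i\in G(\R)$, since $Z$ has odd order. The solutions are therefore those of the problem on $X$ for the triple $(1,h_2,h_3)$. As $g$ is general, a simultaneous real translate of this triple lies in $\cU$. So the two problems have the same $N$, and we conclude by Theorem \ref{thm:real} and Lemma \ref{lemma:perturb}.
\end{proof}

\section{Appendix: weights in type $F_4$}\label{sec:appendix}

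The simple roots of $H$ are $\alpha_1$, $\beta=e_1+e_3$, $\alpha_3$ and $\alpha_4$. So a vector $(m_1,m_2,m_3,m_4)$ is $H$-dominant exactly when
\[
m_2\geq m_3,\qquad m_1+m_3\geq0,\qquad m_4\geq0,\qquad m_1\geq m_2+m_3+m_4 .
\]
For a nonzero vector these inequalities force $m_1>0$. Table \ref{table:F4} lists the signed permutations of $(2,1,1,0)$ which satisfy them.

\begin{table}[h]
\caption{The $H$-dominant weights in $W\varpi$}\label{table:F4}
\centering
\begin{tabular}{|c|c|c|c|}
\hline
weight & pairing with $\lambda$ & orthogonal simple roots of $H$ & $n$\\
\hline
$(2,1,1,0)$ & $6$ & $\alpha_1,\alpha_3,\alpha_4$ & $4$\\
$(2,1,0,1)$ & $5$ & $\alpha_4$ & $1$\\
$(2,1,-1,0)$ & $4$ & $\alpha_3$ & $1$\\
$(2,0,-1,1)$ & $3$ & none & $0$\\
$(2,-1,-1,0)$ & $2$ & $\alpha_1,\alpha_3$ & $2$\\
$(1,2,-1,0)$ & $3$ & $\beta,\alpha_3,\alpha_4$ & $4$\\
$(1,0,-1,2)$ & $1$ & $\beta,\alpha_4$ & $2$\\
\hline
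\end{tabular}
\end{table}

By \eqref{eq:codim}, $\codim Y_\nu$ is the number of roots which pair positively with both $\lambda$ and $\nu$. Table \ref{table:codim} lists the $20$ roots which pair positively with $\lambda$, and counts those which also pair positively with $\mu$ or with $\mu'$.

\begin{table}[h]
\caption{The codimensions in Theorem \ref{thm:F4}}\label{table:codim}
\centering
\begin{tabular}{|l|c|c|c|}
\hline
roots & number & for $\mu$ & for $\mu'$\\
\hline
$e_1\pm e_j$ \ $(j=2,3,4)$ & $6$ & $6$ & $6$\\
$e_2+e_3$, \ $e_2\pm e_4$, \ $e_3\pm e_4$ & $5$ & $1$ & $3$\\
$e_1$, \ $e_2$, \ $e_3$ & $3$ & $1$ & $2$\\
$\frac12(1,\epsilon_2,\epsilon_3,\epsilon_4)$ with $(\epsilon_2,\epsilon_3)\neq(-1,-1)$ & $6$ & $4$ & $5$\\
\hline
total & $20$ & $12$ & $16$\\
\hline
\end{tabular}
\end{table}

\end{document}
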